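\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\br}{\bar\rho}
\newcommand{\jb}[1]{\langle #1\rangle}
\def\opdiv{\operatorname{div}}
\def\supp{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the blowup of all compactly supported perturbations of the isothermal atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the isothermal Euler equations with gravity
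\begin{equation*}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\opdiv(\rho u)=0,\\
&\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla\rho=-\rho e_d-\al\rho u
\end{aligned}
\right.
\end{equation*}
in $\R^d$, $d\ge2$, for data which differ from the equilibrium $(e^{-x_d},0)$ only on a compact set. The friction coefficient $\al\ge0$ falls into one of three cases:

Case 1: $\al>1$;

Case 2: $0\le\al<1$, which includes the undamped equations;

Case 3: $\al=1$.

\noindent Our main result is that in Case 2 \emph{every} nontrivial perturbation blows up in finite time. No assumption is made on its size, sign, symmetry or vorticity. For the undamped equations without gravity, the corresponding statement is false. We also show that in Case 2 the lifespan of a perturbation of size $\ve$ is asymptotic to $\frac2{1-\al}\log\frac1\ve$, except for anelastic data, where it is asymptotic to $\frac4{1-\al}\log\frac1\ve$. Small solutions are global in Case 1, while in Case 3 there are arbitrarily small solutions which blow up if $d=2,3$. Thus $\al=1$ is the critical friction.
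\end{abstract}

\section{Introduction}

This paper deals with the lifespan of classical solutions to the isothermal compressible Euler equations in a constant gravitational field
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\opdiv(\rho u)=0,\\
&\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla\rho=-\rho e_d-\al\rho u,\\
&\rho(0,x)=\br(x)e^{\ve\sigma_0(x)},\quad u(0,x)=\ve u_0(x),
\end{aligned}
\right.
\end{equation}
where $x=(x',x_d)\in\R^d$, $d\ge2$, $e_d=(0,\dots,0,1)$ and $\br(x)=e^{-x_d}$. The unknowns are the density $\rho>0$ and the velocity $u=(u_1,\dots,u_d)$, and $\al\ge0$ is a constant friction coefficient. The sound speed $c$ and the gravitational acceleration $g$ have been scaled to $1$, so that time is measured in units of $c/g$ and $\al$ in units of $g/c$. The equilibrium $(\br,0)$ is the isothermal atmosphere. We assume that $U_0=(\sigma_0,u_0)\in C_0^\infty(\R^d)$, $\supp U_0\subseteq\{|x|\le R\}$ and $U_0\not\equiv0$. The number $\ve>0$ is small only where this is stated. A classical solution is a $C^1$ solution with $\rho>0$, and the lifespan $T_\ve$ is the supremum of all $T$ for which one exists on $[0,T)$.

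Without gravity and friction, Sideris \cite{Sid} and Rammaha \cite{Ram} proved that compactly supported perturbations of a constant state blow up under sign conditions on the data. The shock formation was described by Christodoulou \cite{Chr}. For some model wave equations in $\R^3$, John \cite{John} had shown that all nontrivial compactly supported data lead to blowup, whatever their size or sign. For the Euler equations the sign conditions have recently been removed for \emph{small} data. Klainerman, Wang, Yang and Yu \cite{KWYY} did this for irrotational flows in $\R^3$, and proposed that the same should hold for other equations of continuum mechanics. The preprint \cite{Full} treats small data for the full Euler system when the initial pressure perturbation and its time derivative are not both trivial. A theorem for all data cannot hold in this setting, because there are smooth steady flows with compactly supported velocity, see \cite{Gav,FF}.

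For $\al>0$ and no gravity, small solutions are global, see \cite{STW}. Choi, Tang and Zou \cite{CTZ} obtained global solutions of the damped isothermal system with a small potential which decays at infinity, and pointed out the lack of blowup results for that system. For a polytropic gas with gravity and friction, which occupies a layer bounded by vacuum, small solutions are global by the work of Zeng \cite{Zeng}.

For the isothermal atmosphere, it has been known since Lamb \cite{Lamb} that a linear sound wave travelling upwards is amplified by the factor $e^{x_d/2}$. Such waves are expected to break, and this has been studied in the geophysical literature, see for instance \cite{Ein}. Linear wave fronts are analysed in \cite{KJC}, and in \cite{Jor} a critical amount of particle drag is found which stops their growth. We do not know of a rigorous blowup theorem for general smooth localized perturbations of this equilibrium. It is natural to ask: which of them break down, when do they do so, and how much friction is needed to prevent it?

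The answer depends on which of the following cases holds:

{\bf Case 1}: $\al>1$;

{\bf Case 2}: $0\le\al<1$;

{\bf Case 3}: $\al=1$.

\smallskip
We begin with the case of strong friction.

\begin{theorem}[\bf Global existence for Case 1]\label{thm1}
Let $\al>1$, and let $s>\frac d2+2$ be an integer. For small $\ve>0$, problem \eqref{euler} has a global smooth solution, and for all $t\ge0$
\[
\|(\log(\rho/\br),u)(t)\|_{H^s}\le C\ve,\qquad
\|\operatorname{curl}u(t)\|_{H^{s-1}}\le C\ve e^{-\al t/2}.
\]
\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}[\bf Blowup of all perturbations for Case 2]\label{thm2}
Let $0\le\al<1$ and $d\ge2$. Then $T_\ve<\infty$ for every $U_0\not\equiv0$ and every $\ve>0$. The same holds if $U_0$ is only in $C_0^1(\R^d)$.
\end{theorem}

We call $U_0$ \emph{anelastic} if $\sigma_0\equiv0$ and $\opdiv(\br u_0)\equiv0$. These are the data which emit no sound in the linear approximation.

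\begin{theorem}[\bf Lifespan for Case 2]\label{thm3}
Let $0\le\al<1$ and $d\ge2$. Then
\begin{equation}\label{life}
\lim_{\ve\to0}\frac{T_\ve}{\log(1/\ve)}=
\begin{cases}
\dfrac2{1-\al} & \text{if $U_0$ is not anelastic},\\[8pt]
\dfrac4{1-\al} & \text{if $U_0$ is anelastic}.
\end{cases}
\end{equation}
If \eqref{euler} is posed in $\R^d_+=\{x_d>0\}$, with $u_d=0$ on $\{x_d=0\}$ and $U_0\in C_0^\infty(\R^d_+)$, then $\limsup_{\ve\to0}T_\ve/\log(1/\ve)$ is at most the right-hand side of \eqref{life}.
\end{theorem}

\begin{theorem}[\bf Blowup for Case 3]\label{thm4}
Let $\al=1$ and $d=2,3$. If for some $\la>12$
\begin{equation}\label{sign}
\int_{\R^d}(\rho-\br+\rho u_d)(0,x)\,e^{\la x_d}\,dx>0,
\end{equation}
then $T_\ve<\infty$.
\end{theorem}

\begin{remark}
Condition \eqref{sign} holds for every $\ve>0$ if $\sigma_0\ge0$, $\sigma_0\not\equiv0$ and $u_0\equiv0$. Hence, for $d=2,3$, small data always give global solutions if and only if $\al>1$. This threshold is Whitham's subcharacteristic condition \cite{Whi}. Indeed, in the Darcy approximation $\al u=-\nabla\log(\rho/\br)$, perturbations drift upwards with speed $1/\al$, and this speed has to be less than the sound speed.
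\end{remark}

\begin{remark}
Gravity is essential in Theorem~\ref{thm2}. Without gravity and friction, every $v\in C_0^\infty(0,\infty)$ gives a steady planar vortex
\[
u=v(|x|)\frac{x^\perp}{|x|},\qquad \log\rho=-\int_{|x|}^\infty\frac{v(r)^2}r\,dr.
\]
Its core is lighter than the surrounding gas, so in an atmosphere it is buoyant. Note also that, unlike the constant states in \cite{Sid,Ram,KWYY}, the atmosphere is not protected by dispersion in any dimension.
\end{remark}

\begin{remark}
For smooth data, $T_\ve<\infty$ means that $\nabla(\log(\rho/\br),u)$ becomes unbounded (Lemma~\ref{lem-local}). We do not prove that the first singularity is a shock. In the half-space we treat small data only. We also do not treat the non-isentropic system with adiabatic exponent $\gamma>1$.
\end{remark}

We now describe the proofs. With $\sigma=\log(\rho/\br)$ and $U=(\sigma,u)$, problem \eqref{euler} becomes the symmetric hyperbolic system
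\begin{equation}\label{sym}
\left\{\enspace
\begin{aligned}
&\p_t\sigma+u\cdot\nabla\sigma+\opdiv u=u_d,\\
&\p_tu+u\cdot\nabla u+\nabla\sigma=-\al u,\\
&U(0,x)=\ve U_0(x).
\end{aligned}
\right.
\end{equation}

To prove Theorem~\ref{thm1}, we estimate the vorticity separately, as in \cite{STW,HY}, and use a cross term of the type introduced in \cite{SK}. The term $u_d$ in \eqref{sym} is not small. It is compensated by a second cross term, which leaves the energy positive when $\al>1$.

To prove Theorem~\ref{thm2}, we consider the moments $F(t)=\int(\rho-\br)e^{\xi\cdot x}dx$. They satisfy a second order differential equation with a nonnegative source. The use of such moments goes back to \cite{Sid,Ram}, and they were used in the presence of friction in \cite{STW,HY}. Exponential weights were used in \cite{YZ} for wave equations and in \cite{LXZ,JZ,LS} for the Euler equations. In these works a sign condition on the data starts the growth of the moment. Here we show instead that, for a global solution, the coefficient of the growing mode of $F$ can be neither positive nor negative when $\xi$ is large and points upwards. This gives an exact identity between a Laplace transform of the positive measure $\rho(u\cdot\xi)^2dxdt$ and an analytic function of the initial data. By the classical argument of Pringsheim and Landau (see \cite[Chapter II]{Wid}), positivity allows us to continue the identity along the dispersion curve, from the modes which grow in time to those which decay. The continued identity forces the gas to be at rest after a finite time, and hence at all times.

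Theorem~\ref{thm3} follows from a weighted energy estimate and a quantitative form of the same argument, in which analytic continuation is replaced by a comparison of two weights. Theorem~\ref{thm4} follows from a Riccati inequality.

The following notation is used throughout:
\begin{itemize}
\item $\cD$ is $\R^d$ or $\R^d_+$, and $\cD_t=\{x\in\cD:|x|<R+t\}$. In $\R_+^d$, classical solutions are $C^1$ up to the boundary and satisfy $u_d=0$ there. Integrals in $x$ are over $\cD$ unless another domain is shown.
\item We assume $\ve\le1$, since otherwise $U_0$ may be replaced by $\ve U_0$. The constants $C,c>0$ do not depend on $t$, $T$ or $\ve$. They may depend on $U_0$ and on the other fixed parameters.
\item $\jb k=(1+|k|^2)^{1/2}$. We write $\jb{\cdot,\cdot}_s$ and $\|\cdot\|_s$ for the inner product and the norm of $H^s(\R^d)$, defined with the Fourier weight $\jb k^{2s}$.
\end{itemize}

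\section{Some Preliminaries}

We first record the basic properties of classical solutions.

\begin{lemma}\label{lem-basic}
Let $U$ be a classical solution on $[0,T)\times\overline\cD$. Then:

{\rm(i)} $U(t,x)=0$ for $|x|\ge R+t$, and $U$ is determined by its initial data;

{\rm(ii)} if $U(t_1,\cdot)\equiv0$ for some $t_1<T$, then $U_0\equiv0$;

{\rm(iii)} $\int(\rho-\br)\,dx$ is constant, and $\int\rho|u|^2dx\le C\ve^2$.
\end{lemma}
\begin{proof}
By \eqref{sym}, the function $e=\frac12|U|^2$ satisfies
\[
|\p_te+\opdiv(\sigma u)|\le C(1+|\nabla U|)\,e,\qquad|\sigma u|\le e.
\]
In $\R^d_+$, the flux $\sigma u_d$ vanishes on the boundary. Integrate over truncated cones of slope $1$, on which $\nabla U$ is bounded, and apply Gronwall's inequality forwards or backwards in time. This gives the support property and (ii). Uniqueness follows from the $L^2$ estimate for the difference of two solutions. The first part of (iii) follows from the continuity equation, and the second from
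\[
\frac d{dt}\int\Big(\frac12\rho|u|^2+\br\,(\sigma e^\sigma-e^\sigma+1)\Big)dx=-\al\int\rho|u|^2dx
\]
together with $\sigma e^\sigma-e^\sigma+1\ge0$.
\end{proof}

The next lemma is the standard local theory of symmetric hyperbolic systems, see \cite{Kato} and \cite[Chapter 2]{Maj}, combined with Lemma~\ref{lem-basic}(i).

\begin{lemma}\label{lem-local}
Let $\cD=\R^d$, $U_0\in C_0^\infty(\R^d)$ and $s>\frac d2+1$. Then $T_\ve>0$ and the solution is smooth on $[0,T_\ve)$. If $T_\ve<\infty$, then $\|\nabla U(t)\|_{L^\infty}$, and hence $\|U(t)\|_s$, is unbounded as $t\to T_\ve$.
\end{lemma}

The transport terms will be handled by the following commutator estimate, which is proved in the Appendix.

\begin{lemma}\label{lem-comm}
Let $s>\frac d2+1$. Let $S(k)$ be a Hermitian matrix which is $C^1$ in $k\in\R^d\setminus\{0\}$ and satisfies $|S(k)|+|k||\nabla S(k)|\le C\jb k^{2s}$. Assume that the Fourier multiplier $S(D)$ maps real functions to real functions. Then, for real $u,W\in C_0^\infty(\R^d)$,
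\[
|\jb{S(D)W,\,u\cdot\nabla W}_0|\le C\|u\|_s\|\nabla W\|_{s-1}\|W\|_s.
\]
\end{lemma}

We now introduce the moments. For $\xi\in\R^d$ with $\xi_d>2$, set
\begin{equation}\label{nu}
\la=|\xi|,\qquad\Lambda=|\xi|^2-\xi_d,\qquad
\nu=-\frac\al2+\sqrt{\Lambda+\frac{\al^2}4},\qquad\Gamma=2\nu+\al.
\end{equation}
Thus $\nu>0$ and $\nu(\nu+\al)=\Lambda$. With $\xi^*=(\xi',1-\xi_d)$, define
\begin{equation}\label{phi}
\vp=\vp_\xi=
\begin{cases}
e^{\xi\cdot x},&\cD=\R^d,\\
e^{\xi\cdot x}+\dfrac{\xi_d}{\xi_d-1}\,e^{\xi^*\cdot x},&\cD=\R^d_+.
\end{cases}
\end{equation}
Then $\Delta\vp-\p_d\vp=\Lambda\vp$ and $e^{\xi\cdot x}\le\vp\le3e^{\xi\cdot x}$ in $\cD$, and $\p_d\vp=0$ on $\p\R_+^d$ in the second case. Since $\vp$ is a sum of exponentials with positive coefficients, the Cauchy--Schwarz inequality gives
\begin{equation}\label{logconvex}
(u\cdot\nabla\vp)^2\le\vp\;u\cdot(\nabla^2\vp)u.
\end{equation}
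For a classical solution, put
\begin{gather*}
F(t)=\int(\rho-\br)\vp\,dx,\qquad K(t)=\int\rho\,u\cdot(\nabla^2\vp)u\,dx,\qquad V(t)=\int_{\cD_t}\br\vp\,dx,\\
f(t)=e^{-\nu t}F(t),\qquad A(t)=e^{-\nu t}\big(F'(t)+(\nu+\al)F(t)\big).
\end{gather*}
We add a subscript $\xi$ when several weights are in use.

\begin{lemma}\label{lem-moment}
On the interval of existence we have $F\in C^2$, $K\ge0$ and
\begin{gather}
F'=\int\rho u\cdot\nabla\vp\,dx,\qquad F''+\al F'=\Lambda F+K,\label{ode}\\
F+V>0,\qquad(F')^2\le(F+V)K,\label{cs}\\
F\le Ce^{(\la+2)t},\qquad V\le C_\kappa e^{\kappa t}\quad\text{for each }\kappa>|\xi-e_d|.\label{crude}
\end{gather}
Moreover,
\begin{equation}\label{A}
A'=e^{-\nu t}K\ge0,
\end{equation}
and with $\mu(h)=(1-e^{-\Gamma h})/\Gamma$ one has, for $0\le\tau<t$,
\begin{equation}\label{f}
\mu(t-\tau)A(\tau)\le f(t)-e^{-\Gamma(t-\tau)}f(\tau)\le\mu(t-\tau)A(t).
\end{equation}
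\end{lemma}
\begin{proof}
Since $\nabla\br=-\br e_d$, the momentum equation can be written as
\begin{equation}\label{mom}
\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla(\rho-\br)=-(\rho-\br)e_d-\al\rho u.
\end{equation}
Testing the continuity equation with $\vp$ and \eqref{mom} with $\nabla\vp$ gives \eqref{ode}. There are no boundary terms in $\R^d_+$, because $u_d=\p_d\vp=0$ on the boundary. Next, $F+V=\int_{\cD_t}\rho\vp\,dx$, so \eqref{cs} follows from \eqref{logconvex} and the Cauchy--Schwarz inequality. Conservation of mass gives
\begin{equation}\label{mass}
\int_{\cD_t}\rho\,dx\le C+\int_{\cD_t}\br\,dx\le Ce^{2t}.
\end{equation}
Together with $\vp\le3e^{\la(R+t)}$ on $\cD_t$, this bounds $F$. The bound on $V$ follows from $\br\vp\le3e^{(\xi-e_d)\cdot x}$. Finally, \eqref{A} is a restatement of \eqref{ode}, and \eqref{f} follows by integrating $f'+\Gamma f=A$ and using that $A$ is nondecreasing.
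\end{proof}

\section{Proof of Theorem 1.1.}

In this section $\cD=\R^d$ and $\al>1$. We work on a time interval on which
\begin{equation}\label{boot}
\|U(t)\|_s\le\delta_1,
\end{equation}
where $\delta_1>0$ is a small constant independent of $\ve$. Write $u=w+v$, where $w=\nabla\Delta^{-1}\opdiv u$ and $\opdiv v=0$, and let $\Omega_{ij}=\p_ju_i-\p_iu_j$.

\subsection{Estimates of the vorticity.}

\begin{lemma}\label{lem-vort}
Under assumption \eqref{boot}, $\|v(t)\|_s+\|\Omega(t)\|_{s-1}\le C\ve e^{-\al t/2}$.
\end{lemma}
\begin{proof}
The quantity $Z=\|v\|_0^2+\|\Omega\|_{s-1}^2$ is comparable to $\|v\|_s^2$. Since $u\cdot\nabla u=\Omega u+\nabla\frac12|u|^2$, we have
\[
\frac12\frac d{dt}\|v\|_0^2=-\al\|v\|_0^2-\jb{v,\Omega u}_0.
\]
In addition, with summation over $k$,
\[
\p_t\Omega_{ij}+u\cdot\nabla\Omega_{ij}+\al\Omega_{ij}=\p_iu_k\,\Omega_{jk}-\p_ju_k\,\Omega_{ik}.
\]
Apply Lemma~\ref{lem-comm} with $s-1$ in place of $s$, and use that $H^{s-1}$ is an algebra. This gives $Z'\le(-2\al+C\|u\|_s)Z\le-\al Z$ for small $\delta_1$.
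\end{proof}

\subsection{Proof of Theorem~\ref{thm1}.}

For a small constant $\kappa>0$, define
\[
E=\frac12\|U\|_s^2+\frac1\al\jb{\sigma,w_d}_s+\kappa\jb{u,\nabla\sigma}_{s-1}.
\]
Since $|\jb{\sigma,w_d}_s|\le\frac12\|U\|_s^2$ and $\al>1$, $E$ is comparable to $\|U\|_s^2$ for small $\kappa$. It has the form $\jb{S(D)U,U}_0$ with $S$ as in Lemma~\ref{lem-comm}.

We first compute the contribution of the linear terms of \eqref{sym} to $E'$. Since $w$ is a gradient, $\jb{\opdiv u,w_d}_s=\jb{\opdiv w,w_d}_s=0$. Also $\jb{\sigma,\p_d\sigma}_s=0$. Thus the first two terms of $E$ contribute
\[
\jb{\sigma,u_d}_s-\al\|u\|_s^2+\frac1\al\jb{u_d,w_d}_s-\jb{\sigma,w_d}_s
\le\|\sigma\|_s\|v\|_s-\Big(\al-\frac1\al\Big)\|u\|_s^2.
\]
The third term contributes
\[
\kappa\jb{-\nabla\sigma-\al u,\nabla\sigma}_{s-1}+\kappa\jb{u,\nabla(u_d-\opdiv u)}_{s-1}
\le-\frac\kappa2\|\nabla\sigma\|_{s-1}^2+C\kappa\|u\|_s^2.
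\]
By Lemma~\ref{lem-comm}, the term $u\cdot\nabla U$ contributes at most $C\|U\|_s(\|u\|_s^2+\|\nabla\sigma\|_{s-1}^2)$. Choosing first $\kappa$ and then $\delta_1$ small, and using Lemma~\ref{lem-vort}, we obtain
\[
E'\le\|\sigma\|_s\|v\|_s\le C\ve e^{-\al t/2}E^{1/2}.
\]
Hence $\|U(t)\|_s\le C\ve$, which improves \eqref{boot} for small $\ve$. Theorem~\ref{thm1} now follows from a continuity argument and Lemma~\ref{lem-local}.\qed

\section{Proof of Theorem 1.2.}

\subsection{Estimates of the moments.}

In this subsection $\cD$ is either of the two domains, and $U$ is a classical solution on $[0,T)$, where $T\le\infty$. We fix $\eta\in(0,1)$ and a vector $\xi$ with
\begin{equation}\label{xi}
\xi_d>2,\qquad\la=|\xi|>6/\eta.
\end{equation}
The first lemma says that $F$ cannot stay much larger than $V$ for a long time.

\begin{lemma}\label{lem-escape}
Let $0\le\al\le1$. There are constants $\delta,C>0$ such that, if $A\ge0$ and $V\le\delta F$ on $[t_0,T)$ for some $t_0\ge0$, then $(1-\eta)T\le t_0+C$.
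\end{lemma}
\begin{proof}
On $[t_0,T)$ we have $F>0$. Let $y=F'/F$. Since $A\ge0$, we have $y\ge-(\nu+\al)$. By \eqref{ode} and \eqref{cs},
\begin{equation}\label{y}
y'=\Lambda-\al y+\frac KF-y^2\ge\Lambda-\al y-\frac V{F+V}\,y^2\ge\Lambda-\al y-\delta y^2.
\end{equation}
Let $N=(\la+2)/\eta$. By \eqref{xi}, $\al N<\la(\la+2)/6<\la^2-\la\le\Lambda$. We can therefore fix $\delta$ so small that the right-hand side of \eqref{y} is at least some $c_0>0$ for $-(\nu+\al)\le y\le N$. It follows that $y\ge N$ for $t\ge t_0+\tau_0$, where $\tau_0=(N+\nu+\al)/c_0$.

If $T\le t_0+\tau_0$, there is nothing to prove. Otherwise $F(t_0+\tau_0)\ge V(0)/\delta$, since $V$ is increasing. For $t_0+\tau_0\le t<T$, we then get from \eqref{crude}
\[
\delta^{-1}V(0)\,e^{N(t-t_0-\tau_0)}\le F(t)\le Ce^{(\la+2)t}=Ce^{\eta Nt}.
\]
Hence $(1-\eta)t\le t_0+C$. Letting $t\to T$ completes the proof.
\end{proof}

The second lemma is a two-sided bound for $A$, which needs no sign condition on the data.

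\begin{lemma}\label{lem-A}
Let $0\le\al<1$ and $0<r<\nu-|\xi-e_d|$. There are constants $C,C_*>0$ such that
\begin{equation}\label{Abound}
|A(t)|\le Ce^{-rt}\qquad\text{for }1\le t<(1-\eta)T-C_*.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{cs} and \eqref{crude}, there is a constant $C_0$ such that
\[
-f(t)\le e^{-\nu t}V(t)\le C_0e^{-rt}.
\]
The second inequality of \eqref{f}, with $\tau=0$, gives $\mu(t)A(t)\ge-C_0e^{-rt}-Ce^{-\Gamma t}$. Since $\Gamma>r$, and $\mu(t)\ge\mu(1)$ for $t\ge1$, this is the lower bound in \eqref{Abound}.

For the upper bound, let $\delta$ be as in Lemma~\ref{lem-escape}, and let $C_1=C_0(1+\delta^{-1})/\mu(1)$. Suppose that $A(\tau)\ge C_1e^{-r\tau}$ for some $\tau<T$. For $\tau+1\le t<T$ we have $A(t)>0$, and the first inequality of \eqref{f} gives
\[
f(t)\ge\mu(1)C_1e^{-r\tau}-C_0e^{-r\tau}=\delta^{-1}C_0e^{-r\tau}\ge\delta^{-1}e^{-\nu t}V(t).
\]
Lemma~\ref{lem-escape}, with $t_0=\tau+1$, yields $\tau\ge(1-\eta)T-C_*$. This proves \eqref{Abound}.
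\end{proof}

To see when Lemma~\ref{lem-A} applies, write $\xi=\la\om$ with $|\om|=1$. As $\la\to\infty$ we have, uniformly in $\om$,
\[
\nu=\la-\frac{\om_d+\al}2+O(\la^{-1}),\qquad|\xi-e_d|=\la-\om_d+O(\la^{-1}).
\]
Consequently,
\begin{equation}\label{gap}
\nu-|\xi-e_d|=\frac{\om_d-\al}2+O(\la^{-1}),
\end{equation}
which is positive for large $\la$ if $\om_d>\al$.

\subsection{Analytic continuation along the dispersion curve.}

\begin{lemma}\label{lem-support}
Let $\cD=\R^d$ and $0\le\al<1$, and let $U$ be a classical solution on $[0,\infty)$. If $|\om|=1$ and $\om_d>\al$, then
\[
\om\cdot u(t,x)=0\qquad\text{whenever }t+\om\cdot x>R.
\]
\end{lemma}
\begin{proof}
Let $\beta=(\om_d^2-\al^2)/16>0$ and, for $\theta\ne0$,
\begin{equation}\label{param}
\la(\theta)=\frac{\om_d}2+\theta+\frac\beta\theta,\qquad
\nu(\theta)=-\frac\al2+\theta-\frac\beta\theta.
\end{equation}
Then $\nu^2+\al\nu=\la^2-\om_d\la$. For large real $\theta$, $\nu(\theta)$ is thus the number in \eqref{nu} associated with $\xi=\la(\theta)\om$. By \eqref{gap} and Lemma~\ref{lem-A} with $T=\infty$, we have $A(t)\to0$ as $t\to\infty$ for all such $\theta$. Integrating \eqref{A} gives
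\begin{equation}\label{identity}
\la^2\int_0^\infty\!\!\int\rho\,(\om\cdot u)^2e^{\la\om\cdot x-\nu t}\,dxdt=-Y(\theta)
\qquad\text{for all large }\theta,
\end{equation}
where
\[
Y(\theta)=\int\big(\la(\theta)\,\rho\,\om\cdot u+(\nu(\theta)+\al)(\rho-\br)\big)(0,x)\,e^{\la(\theta)\om\cdot x}\,dx.
\]
The function $Y$ is holomorphic in $\mathbb C\setminus\{0\}$, since the integrand has compact support.

Introduce the positive measure and the null coordinates
\[
d\mathfrak m=\rho\,(\om\cdot u)^2e^{(\om_d\,\om\cdot x+\al t)/2}\,dxdt,\qquad q_\pm=R+t\pm\om\cdot x.
\]
By Lemma~\ref{lem-basic}(i), $q_\pm\ge0$ on the support of $\mathfrak m$. From \eqref{param},
\[
\la\om\cdot x-\nu t=\frac{\om_d\,\om\cdot x+\al t}2-\theta q_-+\frac\beta\theta q_++R\Big(\theta-\frac\beta\theta\Big).
\]
So \eqref{identity} says that $H(\theta)=\Psi(\theta)$ for all large $\theta$, where
\[
H(\theta)=\int e^{-\theta q_-+\beta q_+/\theta}\,d\mathfrak m\in[0,\infty]\quad(\theta>0),\qquad
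\Psi(\theta)=-\frac{e^{-R(\theta-\beta/\theta)}}{\la(\theta)^2}\,Y(\theta).
\]
For $\operatorname{Re}\theta>0$ we have $\operatorname{Re}\la(\theta)>0$, so $\Psi$ is holomorphic in this half-plane.

Fix $\theta_1>1$ such that $H=\Psi$ in a real neighbourhood of $\theta_1$. For $0\le h<\theta_1$,
\[
e^{-(\theta_1-h)q_-+\beta q_+/(\theta_1-h)}
=e^{-\theta_1q_-}\exp\Big(hq_-+\beta q_+\sum_{n\ge0}\frac{h^n}{\theta_1^{n+1}}\Big)
=\sum_{n\ge0}c_n(q_-,q_+)h^n,
\]
and all $c_n$ are nonnegative on the support of $\mathfrak m$. By Tonelli's theorem,
\begin{equation}\label{series}
H(\theta_1-h)=\sum_{n\ge0}h^n\int c_n\,d\mathfrak m,\qquad0\le h<\theta_1,
\end{equation}
as an equality in $[0,\infty]$. For small $h\ge0$ the sum is finite and equals $\Psi(\theta_1-h)$. Hence the series in \eqref{series} is the Taylor series of $h\mapsto\Psi(\theta_1-h)$. This function is holomorphic for $|h|<\theta_1$, so the series converges to it there. We conclude that
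\[
H(\theta)=\Psi(\theta)\qquad\text{for all }0<\theta\le\theta_1.
\]

For $0<\theta\le1$ we have $|Y(\theta)|\le C\theta^{-1}e^{\beta R/\theta}$ and $\la(\theta)\ge\beta/\theta$. Thus $H(\theta)\le Ce^{2\beta R/\theta}$, and so
\[
\int e^{-q_-}e^{\beta(q_+-2R)/\theta}\,d\mathfrak m\le C,\qquad0<\theta\le1.
\]
Letting $\theta\to0$, we see from Fatou's lemma that $\mathfrak m(\{q_+>2R\})=0$. Since $\rho>0$ and $u$ is continuous, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}.}

Suppose that $T_\ve=\infty$. Fix $a\in(\al,1)$, and let $\om^\pm=\pm\sqrt{1-a^2}\,e_1+ae_d$. This is where $d\ge2$ is used. If $t>t_*=R(1+a)/(1-a)$ and $|x|\le R+t$, then
\[
\max_\pm\,\om^\pm\cdot x\ge ax_d\ge-a(R+t)>R-t.
\]
Therefore the open subset $\{\om:\om_d>\al,\ t+\om\cdot x>R\}$ of the unit sphere is not empty. By Lemma~\ref{lem-support}, $u(t,x)$ is orthogonal to all its elements, so $u(t,x)=0$.

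Hence $u\equiv0$ for $t>t_*$. The second equation of \eqref{sym} now gives $\nabla\sigma\equiv0$ for $t>t_*$, and so $\sigma\equiv0$ because $\sigma(t,\cdot)$ has compact support. By Lemma~\ref{lem-basic}(ii), $U_0\equiv0$, which is a contradiction. Only the $C^1$ regularity of the solution has been used. The proof of Theorem~\ref{thm2} is complete.\qed

\section{Proof of Theorem 1.3.}

Throughout this section, $0\le\al<1$.

\subsection{Lower bounds of the lifespan.}

Let $\cD=\R^d$, and fix an integer $s>\frac d2+1$. Set $\ve_\flat=\ve$ if $U_0$ is anelastic, and $\ve_\flat=0$ otherwise. In both cases $U^\flat=\ve_\flat e^{-\al t}U_0$ solves the linear part of \eqref{sym}, since $\opdiv(\br u_0)=\br(\opdiv u_0-u_{0,d})$. Let
\[
W=(\tilde\sigma,\tilde u)=e^{-x_d/2}(U-U^\flat),\qquad\mathsf G=\nabla+\tfrac12e_d.
\]
Then
\begin{equation}\label{W}
\p_tW+u\cdot\nabla W+\tfrac12u_dW=(\mathsf G^*\tilde u,\ -\mathsf G\tilde\sigma-\al\tilde u)-e^{-x_d/2}u\cdot\nabla U^\flat,
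\end{equation}
where $\mathsf G^*$ is the $L^2$ adjoint of $\mathsf G$. We have $\mathsf G^*\mathsf G=-\Delta+\frac14$. So $\mathsf B=\mathsf G(\mathsf G^*\mathsf G)^{-1}$ has norm at most $2$ on $H^s$, $\mathsf G^*\mathsf B$ is the identity, and $\mathsf B\mathsf G^*$ is an orthogonal projection. As $\al<1$, the energy
\[
E=\|W\|_s^2+\al\jb{\tilde u,\mathsf B\tilde\sigma}_s
\]
is comparable to $\|W\|_s^2$. It has the form required in Lemma~\ref{lem-comm}. The first term on the right of \eqref{W} contributes to $E'$ the amount
\[
-2\al\|\tilde u\|_s^2-\al\|\tilde\sigma\|_s^2-\al^2\jb{\tilde u,\mathsf B\tilde\sigma}_s+\al\jb{\tilde u,\mathsf B\mathsf G^*\tilde u}_s\le-\al E.
\]
Since $W$ is supported in $\{|x|\le R+t\}$ and $U^\flat$ in $\{|x|\le R\}$,
\begin{equation}\label{UW}
\|U\|_s\le C(\ve_\flat+e^{t/2}\|W\|_s),\qquad
\|e^{-x_d/2}u\cdot\nabla U^\flat\|_s\le C\ve_\flat e^{-\al t}(\ve_\flat+\|W\|_s).
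\end{equation}
By Lemma~\ref{lem-comm} and the algebra property of $H^s$, it follows that
\[
E'\le-\al E+C(\ve_\flat+e^{t/2}E^{1/2})E+C\ve_\flat^2e^{-\al t}E^{1/2}.
\]
Thus $X=e^{\al t/2}E^{1/2}$ satisfies
\begin{equation}\label{X}
X(t)\le X(0)+C\int_0^t\big(\ve_\flat^2+\ve_\flat X+e^{(1-\al)\tau/2}X^2\big)\,d\tau.
\end{equation}
By \eqref{UW} and Lemma~\ref{lem-local}, the solution exists as long as $X$ is bounded.

If $U_0$ is not anelastic, then $\ve_\flat=0$ and $0<X(0)\le C\ve$. A continuity argument gives $X\le2X(0)$ as long as $\ve e^{(1-\al)t/2}\le c$. Therefore
\[
T_\ve\ge\frac2{1-\al}\log\frac1\ve-C.
\]

If $U_0$ is anelastic, then $X(0)=0$. Fix $\eta\in(0,1)$, and consider $t\le\frac{4-\eta}{1-\al}\log\frac1\ve$. Assume that $X(\tau)\le2C\ve^2(1+\tau)$ on $[0,t]$, with the constant $C$ of \eqref{X}. The last two terms of the integrand are then $O(\ve^3\log\frac1\ve)$ and $O(\ve^{2+\eta/2}\log^2\frac1\ve)$. For small $\ve$ this gives $X(t)\le2C\ve^2t$, which improves the assumption. Hence $T_\ve\ge\frac{4-\eta}{1-\al}\log\frac1\ve$ for small $\ve$. This proves the lower bounds in \eqref{life}.

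\subsection{Upper bounds of the lifespan.}

Now $\cD$ is either of the two domains. Fix $\eta\in(0,1)$ and $0<r<(1-\al)/2$. By \eqref{gap}, there are a neighbourhood $\mathcal U$ of $e_d$ in the unit sphere and a number $\la_0$ such that, on the open set
\[
\mathcal O=\{\la\om:\ \om\in\mathcal U,\ \la>\la_0\},
\]
we have \eqref{xi}, $\om_d>\al$ and $\nu-|\xi-e_d|>r$. So \eqref{Abound} holds for each $\xi\in\mathcal O$. We shall use finitely many $\xi$, and take $C$ and $C_*$ common to all of them. By \eqref{ode},
\begin{equation}\label{A0}
A_\xi(0)=\ve L(\xi)+O(\ve^2),\qquad L=L_1+(\nu+\al)L_0,
\end{equation}
where $L_0(\xi)=\int\br\sigma_0\vp_\xi\,dx$ and $L_1(\xi)=-\int\opdiv(\br u_0)\vp_\xi\,dx$.

\begin{lemma}\label{lem-nonzero}
If $L$ vanishes on $\mathcal O$, then $U_0$ is anelastic.
\end{lemma}
\begin{proof}
Fix $\om\in\mathcal U$. On the ray $\xi=\la\om$ we have
\[
\Big(L_1+\frac\al2L_0\Big)^2=\Big(\la^2-\om_d\la+\frac{\al^2}4\Big)L_0^2.
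\]
Both $L_0$ and $L_1$ extend to meromorphic functions of $\la\in\mathbb C$. The quadratic factor has simple zeros, because $\om_d>\al$, so it is not the square of a meromorphic function. Hence $L_0=L_1=0$ on $\mathcal O$.

It remains to show that a function $h\in C_0^\infty(\cD)$ with $\int h\vp_\xi\,dx=0$ for all $\xi\in\mathcal O$ is zero. In $\R^d$ this follows from the analyticity and injectivity of the Fourier--Laplace transform. In $\R^d_+$, extend $h$ by zero and let $h^*(x)=e^{-x_d}h(x',-x_d)$. Then
\[
0=(\xi_d-1)\int h\vp_\xi\,dx=-\int_{\R^d}(\p_dh+h+\p_dh^*)\,e^{\xi\cdot x}\,dx,
\]
so $\p_dh+h+\p_dh^*=0$. The supports of $h$ and $h^*$ are disjoint. Therefore $\p_dh+h=0$, and $h=0$ since it has compact support.
\end{proof}

\subsubsection*{Part I: $U_0$ is not anelastic.}

By Lemma~\ref{lem-nonzero}, we can choose $\xi^{(2)}=\la_2\om\in\mathcal O$ with $L(\xi^{(2)})\ne0$. Take $\xi^{(1)}=\la_1\om$ with $\la_0<\la_1<\la_2$. Let $\nu_j,A_j,K_j$ correspond to $\xi^{(j)}$. Suppose that, along a sequence $\ve\to0$,
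\begin{equation}\label{contra}
T_\ve>T:=\frac{1+\eta}{(1-\eta)r}\log\frac1\ve.
\end{equation}
With $t_\ve=(1-\eta)T-C_*-1$, Lemma~\ref{lem-A} gives $|A_j(t_\ve)|\le C\ve^{1+\eta}$. Set
\[
J_j(t)=\la_j^2\int\rho\,(\om\cdot u)^2e^{\la_j\om\cdot x-\nu_jt}\,dx.
\]
In $\R^d$ we have $e^{-\nu_jt}K_j=J_j$. In $\R^d_+$ we have $e^{\xi^*\cdot x}\le e^{|\xi'|(R+t)}$ on $\cD_t$, and $\nu-|\xi'|>r$. So by Lemma~\ref{lem-basic}(iii), in both domains,
\[
J_j\le e^{-\nu_jt}K_j\le J_j+C\ve^2e^{-rt}.
\]
Integrating \eqref{A} and using \eqref{A0}, we obtain
\begin{equation}\label{two}
\ve L(\xi^{(j)})+\int_0^{t_\ve}J_j\,dt=O(\ve^{1+\eta}),\qquad j=1,2.
\end{equation}
In particular, $\int_0^{t_\ve}J_1\,dt\le C\ve$.

By \eqref{param}, $\la-\nu=(\om_d+\al)/2+2\beta/\theta$, where $\theta>\sqrt\beta$ increases with $\la$. Thus
\[
\chi=(\la_1-\nu_1)-(\la_2-\nu_2)>0.
\]
Since $\om\cdot x\le R+t$ on the support of $u$, it follows that $J_2\le Ce^{-\chi t}J_1$. Also $J_2\le C\ve^2e^{\la_2t}$ by Lemma~\ref{lem-basic}(iii). Fix $\tau>0$, and use the second bound for $t\le\tau$ and the first for $t\ge\tau$. Then \eqref{two} with $j=2$ gives
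\[
\ve|L(\xi^{(2)})|\le C\ve^{1+\eta}+C\ve^2e^{\la_2\tau}+C\ve e^{-\chi\tau},
\]
with $C$ independent of $\tau$. Divide by $\ve$, let $\ve\to0$, and then let $\tau\to\infty$. We get $L(\xi^{(2)})=0$, a contradiction. So \eqref{contra} fails for all small $\ve$. Letting $\eta\to0$ and $r\to(1-\al)/2$, we find
\[
\limsup_{\ve\to0}\frac{T_\ve}{\log(1/\ve)}\le\frac2{1-\al}.
\]

\subsubsection*{Part II: $U_0$ is anelastic.}

Here $\rho(0,x)=\br$, and $A_\xi(0)=0$ for all $\xi\in\mathcal O$. We may assume that $T_\ve>1$. Let $m(t)=\int\rho u\cdot u_0\,dx$. Test \eqref{mom} with $u_0$. The terms containing $\rho-\br$ cancel, because $\opdiv u_0=u_{0,d}$. By Lemma~\ref{lem-basic}(iii),
\[
m'+\al m=\int\rho\,u\cdot(u\cdot\nabla u_0)\,dx=O(\ve^2),\qquad m(0)=\ve\int\br|u_0|^2dx.
\]
Hence $m\ge c\ve$ on $[0,1]$ for small $\ve$. By the Cauchy--Schwarz inequality and \eqref{mass},
\[
\int_{\cD_0}\rho|u|^2dx\ge c\ve^2,\qquad0\le t\le1.
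\]
Choose linearly independent $\xi^{(1)},\dots,\xi^{(d)}\in\mathcal O$. Then $\sum_jK_{\xi^{(j)}}\ge c\ve^2$ on $[0,1]$, and \eqref{A} gives $\sum_jA_{\xi^{(j)}}(t)\ge c\ve^2$ for $t\ge1$. By Lemma~\ref{lem-A},
\[
c\ve^2\le Ce^{-rt}\qquad\text{for }1\le t<(1-\eta)T_\ve-C_*.
\]
Therefore $(1-\eta)T_\ve\le\frac2r\log\frac1\ve+C$. Letting $\ve\to0$, and then $\eta\to0$ and $r\to(1-\al)/2$, we find
\[
\limsup_{\ve\to0}\frac{T_\ve}{\log(1/\ve)}\le\frac4{1-\al}.
\]

Parts I and II, together with the lower bounds, prove Theorem~\ref{thm3}.\qed

\section{Proof of Theorem 1.4.}

Let $\cD=\R^d$, $\al=1$ and $\xi=\la e_d$. Then $\nu=\la-1$ and $\Gamma=2\la-1$, and \eqref{sign} says that $A(0)>0$. Suppose that $T_\ve=\infty$. Integrating over horizontal slices of the ball and using $d\le3$, we get
\begin{equation}\label{Vcrit}
e^{-\nu t}V(t)\le Ct^{(d-1)/2}\le Ct,\qquad t\ge1.
\end{equation}
By \eqref{f}, $f(t)\le Ce^{-\Gamma t}+A(t)/\Gamma$. Since $\la/\Gamma<\frac23$ and $A\ge A(0)>0$, we have for large $t$
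\[
\la f\le\tfrac23A,\qquad e^{-\nu t}F'=A-\la f\ge\tfrac13A.
\]
Together with \eqref{A}, \eqref{cs} and \eqref{Vcrit}, this yields for large $t$
\begin{equation}\label{ric}
A'\ge\frac{(e^{-\nu t}F')^2}{f+e^{-\nu t}V}\ge\frac{cA^2}{A+t}.
\end{equation}
If $A$ were bounded, \eqref{ric} would give $A'\ge c/t$, which is impossible. So $A\to\infty$. The function $z=A/t>0$ then satisfies, for large $t$,
\[
z'\ge\frac{z^2}{1+z}\Big(c-\frac1A-\frac1t\Big)\ge\frac c2\,\frac{z^2}{1+z}.
\]
Hence $A(t)/t\to\infty$. By \eqref{f}, \eqref{cs} and \eqref{Vcrit}, $f(t)\ge\mu(1)A(t-1)-Ct$. Thus $f(t)/t\to\infty$, so $F>0$ for large $t$ and $V/F\to0$. This contradicts Lemma~\ref{lem-escape} with $\eta=\frac12$, and Theorem~\ref{thm4} is proved.\qed

\appendix
\section{Proof of Lemma~\ref{lem-comm}.}

An integration by parts gives
\[
2\jb{S(D)W,u\cdot\nabla W}_0=\jb{S(D)W,u\cdot\nabla W}_0-\sum_j\jb{W,\p_j(u_jS(D)W)}_0.
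\]
By Plancherel's theorem, the absolute value of this expression is at most
\begin{equation}\label{tri}
C\iint b(k,k')\,|\hat u(k-k')|\,|\hat W(k)|\,|\hat W(k')|\,dkdk',
\end{equation}
where $b(k,k')=\max_j|k_j'S(k)-k_jS(k')|$. The integrand is symmetric in $k$ and $k'$, so it is enough to consider $|k'|\le|k|$. Write $p=k-k'$. We claim that
\begin{equation}\label{symb}
b(k,k')\le C|k|\jb k^{s-1}\big(\jb p\jb{k'}^s+\jb p^s\jb{k'}\big).
\end{equation}
We use that $|k|/\jb k$ is an increasing function of $|k|$. If $|p|\le|k|/2$, then the segment from $k'$ to $k$ lies outside the open ball of radius $|k|/2$. The mean value theorem gives
\[
b\le C|p|\jb k^{2s}\le C\jb p\,|k|\jb k^{2s-1},
\]
and $\jb k\le2\jb{k'}$. If $|p|>|k|/2$, then
\[
b\le C\big(|k'|\jb k^{2s}+|k|\jb{k'}^{2s}\big)\le C\jb{k'}\,|k|\jb k^{2s-1},
\]
and $\jb k\le2\jb p$. In both cases \eqref{symb} follows.

By \eqref{symb} and Young's inequality, \eqref{tri} is at most
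\[
C\|\nabla W\|_{s-1}\big(\|\jb\cdot\hat u\|_{L^1}\|W\|_s+\|u\|_s\|\jb\cdot\hat W\|_{L^1}\big).
\]
Since $\|\jb\cdot\hat h\|_{L^1}\le C\|h\|_s$ for $s>\frac d2+1$, the lemma is proved.\qed

\end{document}
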